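\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sE}{\mathsf E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\SU}{\mathrm{SU}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
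\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Almost periodicity for mKdV]{Almost periodicity for the defocusing mKdV equation:\\ finite total gap length and a converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the defocusing mKdV equation with reflectionless initial data whose Dirac spectrum has finite total gap length. Under a Widom-type condition and the Direct Cauchy Theorem, in particular for every homogeneous spectrum, real data generate a solution that is almost periodic in spacetime and unique among all real bounded distributional solutions. No moment of the gap lengths is required. For complex data we add one condition, at the level of $H^{1/2}$ regularity. Conversely, the existence of one almost periodic solution with independent frequencies forces both the Widom-type condition and the Direct Cauchy Theorem.
\end{abstract}

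\maketitle
\tableofcontents

\section{Introduction and Main Results}

This paper concerns the initial value problem
\begin{equation}\label{mkdv}
u_t=-u_{xxx}+6|u|^2u_x,\qquad u(x,0)=\varphi(x),
\end{equation}
where $\varphi:\R\to\C$ is bounded and need not decay or be periodic. The equation belongs to the AKNS hierarchy \cite{AKNS,GH}, with Lax operator
\[
\Lambda_\varphi=\begin{bmatrix}i&0\\0&-i\end{bmatrix}\frac d{dx}+\begin{bmatrix}0&\varphi\\ \bar\varphi&0\end{bmatrix}.
\]
On the circle, the real equation is well-posed in $L^2$ \cite{KT}. For the complex equation $H^{1/2}$ is a threshold, because data of infinite momentum need not admit a solution \cite{Cha}.

Deift \cite{Deift} asked whether almost periodic data for KdV give solutions that are almost periodic in time. In general they do not \cite{CKV}, and smooth limit-periodic counterexamples for KdV and NLS appeared recently \cite{Fail}. For reflectionless data, positive answers rest on the theory of Sodin and Yuditskii \cite{SY}; see \cite{BDGL,EVY} for KdV and \cite{FLLZ} for NLS. Li and Luki\'c \cite{LL} treated \eqref{mkdv} under Craig-type conditions. These force the spectrum to be homogeneous and the gap lengths to have a finite fourth moment, and uniqueness is proved among solutions with two bounded derivatives. The strongest result we know is due to Zhang \cite{Zhang} and covers the whole hierarchy. For \eqref{mkdv} it assumes a finite third moment, a regular Widom domain with the Direct Cauchy Theorem (DCT), and a summability condition on a Green potential. It gives uniqueness among solutions with three bounded derivatives. For global NLS flows without decay, see also \cite{KWXZ,Klaus}.

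In the opposite direction, Volberg and Yuditskii \cite{VY} showed that DCT is necessary for almost periodicity of Jacobi matrices with independent frequencies; see \cite{DY,DELL} for continuum operators. These works assume the Widom condition from the outset.

We remove the moment conditions for real data and reduce them to half a derivative for complex data. We also show that the remaining hypotheses, including the Widom condition, are necessary when the frequencies are independent.

Let $\sE\subsetneq\R$ be closed, with gaps $G_j=(a_j,b_j)$, $j\in J$, where $0\in J$. Throughout, $\Omega=\C\setminus\sE$ is Dirichlet regular and
\begin{equation}\label{length}
\Gamma:=\sum_j\gamma_j<\infty,\qquad \gamma_j=b_j-a_j .
\end{equation}
Let $\cR(\sE)$ be the set of $\varphi\in L^\infty(\R)$ such that $\sigma(\Lambda_\varphi)\subset\sE$ and $\Lambda_\varphi$ is reflectionless a.e.\ on $\sE$; see \eqref{refl}. A uniformly almost periodic potential is reflectionless on the essential support of its absolutely continuous spectrum \cite{BLY1}, and this is how the data of \cite{LL} are placed in $\cR(\sE)$. For complex data we use the condition
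\begin{equation}\label{half}
\sum_{n\in\Z}|n|\,\Gamma_n^2<\infty,\qquad \Gamma_n=\bigl|[n,n+1]\setminus\sE\bigr| .
\end{equation}
It holds, for instance, if $\sum\gamma_j|a_j|^{1/2}<\infty$. Let $\omega_k$ be the harmonic measure of $\sE\cap[b_k,\infty)$ in $\Omega$. We call $\sE$ \emph{thick} if
\begin{equation}\label{widom}
\sum_{j}\osc_{G_j}\omega_0<\infty
\end{equation}
and DCT holds in $\Omega$. Condition \eqref{widom} implies the Widom condition. DCT asserts that Cauchy's formula holds for Smirnov class functions with integrable boundary values \cite{VY,BLY2}; we use it only through Theorem~\ref{thm:SY}.

A \emph{bounded solution} on a time interval $I$ is a distributional solution $u\in L^\infty(\R\times I)$ of one of two kinds:
\begin{itemize}
\item $u$ is real, and the nonlinearity is read as $2(u^3)_x$; or
\item $\sup_{t,x_0}\|u(t)\|_{H^{1/2}(x_0,x_0+1)}<\infty$, and the nonlinearity is defined by duality.
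\end{itemize}
Such a solution is weak-$*$ continuous in $t$, which gives meaning to the initial condition. We write $\T=\R/\Z$.

\begin{theorem}\label{thm:main}
Let $\sE$ be thick and $\varphi\in\cR(\sE)$. Assume that $\varphi$ is real or that \eqref{half} holds. Then there are a continuous function $\mathcal M:\T^J\to\C$ and vectors $\eta,\eta'\in\R^J$, depending only on $\sE$, and a point $\zeta\in\T^J$, such that
\[
u(x,t)=\mathcal M(\zeta+x\eta+t\eta')
\]
is a bounded solution of \eqref{mkdv} on $\R$. In particular, $u$ is uniformly almost periodic on $\R^2$. Every bounded solution on an interval $[0,t_*]$ with initial value $\varphi$ coincides with $u$.
\end{theorem}

The hypotheses of \cite{Zhang} for \eqref{mkdv}, and hence those of \cite{LL}, imply ours (Remark~\ref{rem:zhang}). Since $\max_{\cR(\sE)}\|\varphi\|_\infty=\Gamma/2$ by \eqref{trace} and Lemma~\ref{lem:div}, condition \eqref{length} is the natural limit for a theory of bounded solutions.

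Each gap $G_k$ carries a Dirichlet eigenvalue, described by an angle $y_k\in\T$ (Section~\ref{sec:refl}). Along an almost periodic solution, $y_k$ has a lift of the form $\eta_kx+\eta_k't+O(1)$, and we call $(\eta_k,\eta_k')$ its \emph{frequencies}. In Theorem~\ref{thm:main} they are the components of $\eta,\eta'$. The numbers $\eta_k$ are defined as soon as $\varphi$ is almost periodic; up to normalization they are its gap labels.

\begin{theorem}\label{thm:converse}
Let $\varphi\in\cR(\sE)$, where $\sE$ is not assumed to be thick.
\begin{enumerate}
\item[(a)] If \eqref{half} holds, then \eqref{mkdv} has a unique global bounded solution $u$. If $u$ is uniformly almost periodic on $\R^2$ and the vectors $(\eta_k-\eta_0,\eta_k'-\eta_0')$, $k\ne0$, are rationally independent, then $\sE$ is thick.
\item[(b)] If $\varphi$ is uniformly almost periodic and the numbers $\eta_k-\eta_0$, $k\neq0$, are rationally independent, then $\sE$ is thick.
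\end{enumerate}
\end{theorem}

We make no claim of necessity when the frequencies are dependent. The two theorems give the following criterion, whose second case assumes nothing about the separation of the gaps.

\begin{corollary}\label{cor}
Let $\varphi\in\cR(\sE)$, and assume that $\varphi$ is real or that \eqref{half} holds. The conclusions of Theorem~\ref{thm:main} hold in each of the following cases:
\begin{enumerate}
\item[(i)] $\sE$ is homogeneous: for some $\delta>0$, $|\sE\cap(\lambda-d,\lambda+d)|\ge\delta d$ for all $\lambda\in\sE$, $d>0$;
\item[(ii)] $\varphi$ is uniformly almost periodic and the $\eta_k-\eta_0$, $k\ne0$, are rationally independent.
\end{enumerate}
\end{corollary}

For example, take the gaps $(n,n+\frac12n^{-p})$, $n\ge1$. The conditions of \cite{LL} require $p>6$ and those of \cite{Zhang} require $p>4$. Corollary~\ref{cor} applies for all $p>1$, which is the whole range of finite total gap length.

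\emph{Outline of the paper:} Section~\ref{sec:time} constructs the time evolution of the Weyl solutions for rough solutions. Section~\ref{sec:refl} gives estimates on $\cR(\sE)$ and proves uniqueness and existence. Section~\ref{sec:abel} studies the Abel map and a Darboux transformation that moves a single Dirichlet eigenvalue. The main results are proved in Section~\ref{sec:proofs}. Two appendices treat finite-gap flows and homogeneous sets.

\section{Time Evolution of the Schur Functions}\label{sec:time}

For a bounded potential $u$ put $q=iu$ and $r=\bar q$. The equation $\Lambda_u\psi=z\psi$ reads
\[
\psi_x=U\psi,\qquad U=\begin{bmatrix}-iz&q\\ r&iz\end{bmatrix}.
\]
For $z\in\C_+$ let $\psi_\pm$ be the Weyl solutions, square integrable at $\pm\infty$. The Schur functions $s_+=\psi_{+,1}/\psi_{+,2}$ and $s_-=\psi_{-,2}/\psi_{-,1}$ satisfy $|s_\pm|<1$ and
\begin{equation}\label{riccati}
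\partial_xs_+=q-2izs_+-rs_+^2,\qquad \partial_xs_-=r+2izs_--qs_-^2 .
\end{equation}
Thus $s_+(x)=-\int_0^\infty e^{2izy}(q-rs_+^2)(x+y)\,dy$, and similarly for $s_-$. It follows that $|s_\pm|\le\|u\|_\infty/\Im z$ and that
\begin{equation}\label{asym}
2izs_+\to q,\quad -2izs_-\to r\qquad\text{as }z\to\infty\text{ in }\mathsf S=\{\pi/8\le\arg z\le7\pi/8\}.
\end{equation}
This holds at Lebesgue points, and uniformly for bounded, uniformly equicontinuous families.

When $x$ is omitted we mean $x=0$. The pair $(s_+,s_-)$ determines the potential \cite{CG}, and it is continuous under bounded, locally uniform convergence of potentials. Replacing $u$ by $e^{i\theta}u$ replaces $s_\pm$ by $e^{\pm i\theta}s_\pm$; we call this a \emph{rotation}. The reflectionless condition is
\begin{equation}\label{refl}
s_+(\lambda+i0)=\overline{s_-(\lambda+i0)}\qquad\text{for a.e. }\lambda\in\sE .
\end{equation}
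We also use the standard \emph{gap criterion}. An open interval is free of spectrum if and only if the Weyl lines, spanned by $(s_+,1)^\top$ and $(1,s_-)^\top$, continue holomorphically across it, and on it are distinct and have unimodular slopes.

Let $V$ be the traceless matrix with entries
\begin{gather*}
V_{11}=-4iz^3-2izqr+rq_x-qr_x,\\
V_{12}=4z^2q+2izq_x+2q^2r-q_{xx},\qquad V_{21}=4z^2r-2izr_x+2qr^2-r_{xx}.
\end{gather*}
For $u$ smooth in $x$, a computation gives
\begin{equation}\label{curv}
U_t-V_x+[U,V]=\mathbb F:=\begin{bmatrix}0&iF\\-i\bar F&0\end{bmatrix},\qquad F=u_t+u_{xxx}-6|u|^2u_x .
\end{equation}
If $\psi_x=U\psi$, then
\begin{equation}\label{weakV}
\begin{aligned}
(V\psi)_1&=-(q_x\psi_2)_x+(3izq_x+4z^2q+2q^2r)\psi_2-(4iz^3+2izqr-2rq_x+qr_x)\psi_1,\\
(V\psi)_2&=-(r_x\psi_1)_x+(-3izr_x+4z^2r+2qr^2)\psi_1+(4iz^3+2izqr+2qr_x-rq_x)\psi_2 .
\end{aligned}
\end{equation}

Now let $u$ be a bounded solution, and let $u_\eps$ be its mollification in $x$. For a bounded interval $K$, the distributions $u_x$, $\bar uu_x$, $|u|^2u_x$ are bounded in $H^{-1}(K)$, uniformly in $t$ and over translates of $K$. The same expressions formed from $u_\eps$ obey the same bounds and converge in $H^{-1}(K)$ for each $t$. For real $u$ this holds because they are derivatives of powers of $u$. In the other case it holds because $\bar u_\eps\to\bar u$ and $|u_\eps|^2\to|u|^2$ in $H^{1/2}_\loc$, and functions in $H^1$ are multipliers of $H^{1/2}$. Since $\psi$ is locally Lipschitz in $x$, we may take \eqref{weakV} as the definition of $V\psi$.

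For smoother solutions, the next result goes back to Rybkin \cite{Ryb}; see also \cite{FLLZ,LL}.

\begin{proposition}\label{prop:lax}
Let $u$ be a bounded solution on $[0,t_*]$. There is a matrix function $\Psi(x,t,z)$, entire in $z$, of determinant one and in $\SU(1,1)$ for real $z$, such that $\Psi(0,0,z)=1$, $\Psi_x=U\Psi$, and
\begin{equation}\label{weakt}
\int\chi\Psi(x,t,z)\,dx-\int\chi\Psi(x,0,z)\,dx=\int_0^t\langle V\Psi,\chi\rangle\,dt'\qquad(\chi\in C_c^\infty(\R)).
\end{equation}
Moreover,
\begin{equation}\label{growth}
\sup_{x,t}\|\Psi(x,t,z)\Psi(x,0,z)^{-1}\|\le Ce^{C|z|^3}.
\end{equation}
\end{proposition}

\begin{proof}
The function $u_\eps$ satisfies \eqref{curv} with $F_\eps=6(|u|^2u_x)_\eps-6|u_\eps|^2\partial_xu_\eps$, and $\int\|F_\eps\|_{H^{-1}(K)}dt\to0$. Let $T_\eps$ and $T$ be the fundamental solutions of the $x$-equation for $u_\eps$ and $u$, equal to $1$ at $x=0$. For each $t$ we have $T_\eps\to T$ in $H^1_\loc$. Fix a real $\chi_0\in C_c^\infty$ of integral one, and put $\Psi_\eps=T_\eps Z_\eps$, where
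\[
\partial_tZ_\eps=\Bigl(\int\chi_0T_\eps^{-1}(V_\eps T_\eps-\partial_tT_\eps)\,dx\Bigr)Z_\eps,\qquad Z_\eps|_{t=0}=1 .
\]
Then $Z_\eps$ is entire, has determinant one, and lies in $\SU(1,1)$ for real $z$. The matrix $\Xi=\Psi_\eps^{-1}(\partial_t\Psi_\eps-V_\eps\Psi_\eps)$ satisfies $\int\chi_0\Xi\,dx=0$ and $\Xi_x=\Psi_\eps^{-1}\mathbb F_\eps\Psi_\eps$. Therefore, for every test function $\chi$,
\begin{equation}\label{approx}
\partial_t\int\chi\Psi_\eps\,dx=\Bigl(\langle V_\eps T_\eps,\chi\rangle+\int k\,T_\eps^{-1}\mathbb F_\eps T_\eps\,dx\Bigr)Z_\eps ,
\end{equation}
where $k(x)=\int_{-\infty}^x\chi_0\cdot\int_x^\infty\chi T_\eps-\int_x^\infty\chi_0\cdot\int_{-\infty}^x\chi T_\eps$. The function $k$ is Lipschitz with compact support, uniformly in $\eps$ and $t$. So the bracket in \eqref{approx} converges to $\langle VT,\chi\rangle$ in $L^1(dt)$, with norms locally bounded in $z$.

Given $\rho\ge1$, take $\chi\ge0$ of integral one, obtained by rescaling a fixed bump to $|x|\le c/\rho$. If $c$ is small, then $\|T_\eps-1\|\le\frac12$ on its support for $|z|\le\rho$. Hence $K_\eps=\int\chi T_\eps\,dx$ satisfies $\|K_\eps^{-1}\|\le2$. Now \eqref{approx} is a linear ordinary differential equation for $K_\eps Z_\eps$, and its coefficient converges in $L^1(dt)$. Thus $Z_\eps$ converges, locally boundedly in $z$, to an entire function $Z$. The matrix $\Psi=TZ$ satisfies \eqref{weakt} by \eqref{approx}.

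For this $\chi$ and $|z|\le\rho$, \eqref{weakV} gives $\|\langle VT,\chi\rangle\|\le C\rho^3$. Gronwall's inequality yields \eqref{growth} at $x=0$. For any other point $x_0$, use $\chi(\cdot-x_0)$ and $T(x)T(x_0)^{-1}$; the constants are the same.
\end{proof}

By \eqref{growth}, a solution $\Psi(\cdot,t,z)c$ is square integrable at $\pm\infty$ if and only if $\Psi(\cdot,0,z)c$ is. So $Z(t,z)=\Psi(0,t,z)$ maps the Weyl lines of $u(0)$ to those of $u(t)$. An entire matrix function with values in $\SU(1,1)$ on $\R$ preserves \eqref{refl} and the gap criterion. Hence
\begin{equation}\label{invariant}
u(t)\in\cR(\sE)\iff u(0)\in\cR(\sE),
\end{equation}
and this also holds with $\sE$ replaced by $\R$. With $S=\left[\begin{smallmatrix}s_+&1\\1&s_-\end{smallmatrix}\right]$ we can write
\begin{equation}\label{diagonal}
Z(t,z)S(0,z)=S(t,z)\diag\bigl(\alpha(t,z),\beta(t,z)\bigr),\qquad z\in\C_+ .
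\end{equation}

\begin{lemma}\label{lem:alpha}
If the functions $u(\cdot,t)$ are uniformly equicontinuous, then $\alpha=\exp(4iz^3t+o(z))$ and $\alpha\beta\to1$ as $z\to\infty$ in $\mathsf S$.
\end{lemma}

\begin{proof}
The second claim follows by taking determinants. For the first, let $\psi=\Psi\,(s_+|_{x=t=0},1)^\top$, $s=s_+$ and $g=e^{-izx}\psi_2$. Then $g|_{x=0}=\alpha$, $g_x=rsg$ and $(sg)_x=(q-2izs)g$. On a fixed bounded interval, $g=\alpha(1+O(1/z))$ and $g_x=O(\alpha/z)$. By \eqref{weakV},
\[
e^{-izx}(V\psi)_2=4iz^3g-(r_xsg)_x-4iz\,r_xsg+2izr(q-2izs)g+(2qr^2s+2qr_x-rq_x)g .
\]
Here $r_xsg=(rsg)_x-r(q-2izs)g$, and $q-2izs\to0$ uniformly by \eqref{asym}. After pairing with a fixed $\chi$ of integral one, every term on the right except the first is $o(z)\alpha$. Apply \eqref{weakt} with the test function $\chi e^{-izx}$. It shows that $W=\int\chi g\,dx=\alpha(1+O(1/z))$ satisfies $W_t=(4iz^3+o(z))W$, uniformly in $t$.
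\end{proof}

\section{Reflectionless Potentials and Their Divisors}\label{sec:refl}

Let $\varphi\in\cR(\sE)$. Introduce the Herglotz functions $m_\pm=i(1+s_\pm)/(1-s_\pm)$, write $\ell(\psi)=\psi_1-\psi_2$, and set
\begin{equation}\label{R}
R=i\frac{(1-s_+)(1-s_-)}{1-s_+s_-}=-\frac2{m_++m_-}=-i\frac{\ell(\psi_+)\ell(\psi_-)}{\det(\psi_-,\psi_+)} .
\end{equation}
The function $R$ is purely imaginary a.e.\ on $\sE$, and real and strictly increasing on each gap. Let $\mu_j\in[a_j,b_j]$ be such that $R<0$ on $(a_j,\mu_j)$ and $R>0$ on $(\mu_j,b_j)$. If $\mu_j\in G_j$, exactly one of $s_\pm(\mu_j)$ equals $1$, and $\epsilon_j=\pm$ records which. The pair $(\mu_j,\epsilon_j)$ is encoded by $y_j\in\T$ through
\[
\mu_j=a_j+\gamma_j\sin^2\pi y_j,\qquad \epsilon_j=\operatorname{sgn}\sin2\pi y_j .
\]
This defines the divisor map $\cB:\cR(\sE)\to\cD(\sE)\cong\T^J$. Since $R(iy)\to i$ as $y\to\infty$, the exponential Herglotz representation is
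\begin{equation}\label{exp}
\log\frac{R(z)}i=\int\frac{\kappa(\xi)\,d\xi}{\xi-z},\qquad\kappa=\tfrac12\sum_j\bigl(1_{(a_j,\mu_j)}-1_{(\mu_j,b_j)}\bigr).
\end{equation}
Comparison with \eqref{asym} gives, at Lebesgue points, the trace formula
\begin{equation}\label{trace}
\Re\varphi(x)=\sum_j\Bigl(\mu_j(x)-\frac{a_j+b_j}2\Bigr).
\end{equation}
Applying it to all rotations of $\varphi$, we find $\|\varphi\|_\infty\le\Gamma/2$. In particular, $\cR(\R)=\{0\}$.

Fix an exhaustion of $J$ by finite sets $J_N\ni0$, and put $\sE_N=\R\setminus\bigcup_{j\in J_N}G_j$. If $\sE=-\sE$, we take $\sE_N=-\sE_N$. Let
\[
\cK=\cR(\sE)\cup\bigcup_N\cR(\sE_N),
\]
with the topology of locally uniform convergence. Let $\cK_j$ be the subset obtained by omitting the finitely many $N$ with $j\notin J_N$. The finite-gap facts we need are collected in Appendix~\ref{app:finite}.

\begin{lemma}\label{lem:compact}
\begin{enumerate}
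\item[(a)] For $\varphi\in\cK$, $s_+$ belongs to the Hardy space $H^2(\C_+)$.
\item[(b)] $\cK$ is uniformly equicontinuous and compact. Limit points of sequences $\varphi_N\in\cR(\sE_N)$ lie in $\cR(\sE)$, and $\cR(\sE)$ is closed.
\item[(c)] If \eqref{half} holds, then $\cK$ is bounded in $H^{1/2}(x_0,x_0+1)$ uniformly in $x_0$, and convergence in $\cK$ implies convergence in $H^{1/2}_\loc$.
\item[(d)] The angle $y_j$ and the Weyl lines at points of $G_j$ are continuous on $\cK_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R_\theta$ be the function \eqref{R} for $e^{i\theta}\varphi$. Then
\[
\log(R_\theta/i)=\log(1-e^{i\theta}s_+)+\log(1-e^{-i\theta}s_-)-\log(1-s_+s_-).
\]
So $-s_\pm$ is the Fourier coefficient of $e^{\pm i\theta}$ in this function, and $(\bar s_--s_+)/2i$ is the coefficient of $e^{i\theta}$ in its imaginary part. By \eqref{exp}, the functions $\log(R_\theta/i)$ are bounded in $H^2$, which proves (a). Also, at every $x$,
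\begin{equation}\label{sbounds}
|s_\pm(x,z)|\le\int_{\R\setminus\sE}\frac{d\xi}{|\xi-z|},\qquad
\bigl|s_+(x,z)-\overline{s_-(x,z)}\bigr|\le\int_{\R\setminus\sE}\frac{\Im z\,d\xi}{|\xi-z|^2}.
\end{equation}
Take $z=\lambda+i$, and call the two right-hand sides $Q(\lambda)$ and $P(\lambda)$. For $s=s_+$ and $\tilde s=\bar s_-$, \eqref{riccati} gives
\[
s_x+2i\lambda s=2s+i\varphi+O(Q^2),\qquad \tilde s_x+2i\lambda\tilde s=-2\tilde s+i\varphi+O(Q^2).
\]
Write $[f]_\chi=\int\chi e^{2i\lambda x}f\,dx$, so that $[f_x+2i\lambda f]_\chi=-[f]_{\chi'}$. Subtracting the two equations shows that $[s+\tilde s]_\chi=O(P+Q^2)$. Hence $[s]_\chi=O(P+Q^2)$ for every test function $\chi$. The first equation then gives
\begin{equation}\label{fourier}
\sup_{\varphi\in\cK}\ \sup_{x_0}\Bigl|\int\chi(x-x_0)e^{2i\lambda x}\varphi(x)\,dx\Bigr|\le C_\chi\bigl(P(\lambda)+Q(\lambda)^2\bigr).
\end{equation}

With $\langle\lambda\rangle=1+|\lambda|$ we have $P\lesssim\sum\Gamma_n\langle\lambda-n\rangle^{-2}$ and $Q\lesssim\sum\Gamma_n\langle\lambda-n\rangle^{-1}$. So $P+Q^2\in L^1$, which gives equicontinuity and precompactness. Suppose that $\varphi_N\in\cR(\sE_N)$, or $\varphi_N\in\cR(\sE)$, and $\varphi_N\to\varphi$. By strong resolvent convergence, $\Lambda_\varphi$ has no spectrum in the gaps of $\sE$. The second bound in \eqref{sbounds} passes to the limit, and its right-hand side tends to zero a.e.\ on $\sE$. Thus $\varphi\in\cR(\sE)$. The same argument shows that each $\cR(\sE_N)$ is closed, and (b) follows.

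Under \eqref{half}, Young's inequality gives $\langle\lambda\rangle^{1/2}P\in L^2$. Using $\langle\lambda\rangle^{1/4}\le\langle n\rangle^{1/4}+\langle\lambda-n\rangle^{1/4}$, it also gives
\[
\|\langle\lambda\rangle^{1/4}Q\|_4\lesssim\|\langle n\rangle^{1/4}\Gamma_n\|_{\ell^2}\|\langle n\rangle^{-1}\|_{\ell^{4/3}}+\Gamma\,\|\langle n\rangle^{-3/4}\|_{\ell^4}<\infty .
\]
Now (c) follows from \eqref{fourier} by dominated convergence.

Finally, by \eqref{exp} and Vitali's theorem, convergence in $\cK_j$ implies locally uniform convergence of every $R_\theta$ near $G_j$. The Fourier coefficients of $R_\theta$ in $\theta$ are constant multiples of $(1+s_+s_-)/(1-s_+s_-)$ and $s_\pm/(1-s_+s_-)$. These determine the projections onto the Weyl lines, and (d) follows.
\end{proof}

Without further assumptions on $\sE$, the map $\cB$ need not be injective. The next lemma replaces injectivity.

\begin{lemma}\label{lem:div}
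\begin{enumerate}
\item[(a)] Let $\varphi\in\cR(\sE)$. For a.e.\ $\theta$, no other element of $\cR(\sE)$ has the same divisor as $e^{i\theta}\varphi$.
\item[(b)] $\cB$ is onto, and its fibers are contractible.
\item[(c)] Every $\varphi\in\cR(\sE)$ is a limit of potentials $\varphi_N\in\cR(\sE_N)$. If $\varphi$ is real, $\sE=-\sE$ and $\cB$ is injective, the $\varphi_N$ can be chosen real.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the set of all pairs of Schur functions that vanish at $i\infty$ and satisfy \eqref{refl} and the gap criterion on every $G_j$. Divisors and \eqref{exp} make sense on $\mathcal S$. The pairs with a given divisor correspond to the splittings $-2/R=m_++m_-$ into Herglotz functions such that $m_+(iy)\to i$, $\Im m_+=\Im m_-$ a.e.\ on $\sE$, and a pole at $\mu_j\in G_j$ belongs to $m_{\epsilon_j}$ alone. These $m_+$ form a convex set. The set is a single point if the measure of $-2/R$ has no singular part on $\sE$.

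For a pair in $\mathcal S$ we have $|s_\pm(\lambda+i0)|<1$ a.e.\ on $\sE$, because $m_++m_-\neq0$ a.e. The singular parts of the measures of $i(1+e^{\pm i\theta}s_\pm)/(1-e^{\pm i\theta}s_\pm)$ are carried by the set where $|s_\pm(\lambda+i0)|=1$. This set meets $\sE$ in a Lebesgue null set. The average of these measures over $\theta$ is a multiple of Lebesgue measure. So for a.e.\ $\theta$ there is no singular part on $\sE$, and the rotated pair is determined within $\mathcal S$ by its divisor. This proves (a).

Given $D\in\cD(\sE)$, take $\varphi_N\in\cR(\sE_N)$ with divisor $D|_{J_N}$. By Lemma~\ref{lem:compact}, every limit point lies in $\cR(\sE)$ and has divisor $D$. So $\cB$ is onto. It follows that almost every rotation of a pair in $\mathcal S$ comes from a potential, and hence so does the pair itself. Thus $\varphi\mapsto m_+$ maps each compact fiber homeomorphically onto a convex set. This proves (b).

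The same construction approximates any potential that is determined by its divisor. By (a), it approximates a rotation of any $\varphi$, which gives the first part of (c). For the second part, the map $\varphi\mapsto-\bar\varphi$ replaces $s_\pm(z)$ by $\overline{s_\pm(-\bar z)}$, so it acts on divisors by $(\mu,\epsilon)\mapsto(-\mu,\epsilon)$. If $\varphi$ is real, then $i\varphi$ has a symmetric divisor. Its approximants have symmetric divisors too, so they are purely imaginary.
\end{proof}

We turn to uniqueness. As in \cite{Zhang}, we compare the time transfer matrices of two solutions. At our regularity, Lemma~\ref{lem:alpha} shows only that their ratio has minimal exponential type, and the proof is completed by a bound on the real axis. For bounded solutions of KdV, unconditional uniqueness was proved by another method in \cite{CKV}.

\begin{proposition}\label{prop:unique}
Two bounded solutions $u,v$ on $[0,t_*]$ with the same initial value in $\cR(\sE)$ coincide.
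\end{proposition}

\begin{proof}
By \eqref{invariant}, $u(t),v(t)\in\cR(\sE)$, so Lemma~\ref{lem:alpha} applies to both solutions. Fix $t$ and let $Y=Z_uZ_v^{-1}$. This is an entire function of order at most three. By \eqref{diagonal},
\[
Y=S_u\diag(\alpha_u/\alpha_v,\beta_u/\beta_v)S_v^{-1},
\]
so $\log\|Y\|=o(|z|)$ in $\mathsf S$. The same holds in the reflected sector, because $Y\in\SU(1,1)$ on $\R$ and so $\|Y(\bar z)\|=\|Y(z)\|$. The two remaining sectors have opening $\pi/4<\pi/3$. By the Phragm\'en--Lindel\"of principle, $\log\|Y\|=o(|z|)$ in the whole plane.

Let $L$ be the set of $\lambda\in\R$ at which $|s_+(\lambda+i0)|\le\frac12$ for both $u(t)$ and $v(t)$. By Lemma~\ref{lem:compact}(a), $|\R\setminus L|<\infty$. For $\lambda\in L$, the disk automorphism $Y(\lambda)$ maps one point of modulus at most $\frac12$ to another, so $\|Y(\lambda)\|\le3$. The subharmonic function $p=\log^+(\|Y\|/3)$ therefore vanishes on $L$ and is $o(|z|)$. So it is majorized in $\C_+$ by its Poisson integral, and for $y\ge1$,
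\[
p(iy)\le C\int_{\R\setminus L}\frac{y(1+|\lambda|)}{\lambda^2+y^2}\,d\lambda\le2C\,|\R\setminus L| .
\]
An entire function of minimal type that is bounded on a line is constant. Hence $Y$ is a constant element of $\SU(1,1)$. Since $s_+(iy)\to0$ for both potentials, $Y$ is diagonal. The Schur functions then differ by a rotation, so $u(t)=c(t)v(t)$ with $|c(t)|=1$.

The initial value is not zero, since $R$ is real on $G_0$ while $R\equiv i$ for the zero potential. By \eqref{invariant} for $\cR(\R)$, $v(t)\neq0$ for all $t$. Near any time, choose a test function with $\langle v,\chi\rangle\ne0$. Then $c=\langle u,\chi\rangle/\langle v,\chi\rangle$ is Lipschitz. The equation is invariant under rotations, so $\partial_t\langle u,\chi\rangle=c\,\partial_t\langle v,\chi\rangle$ a.e. Hence $c'=0$, and $c\equiv1$.
\end{proof}

Negative times are treated in the same way.

\begin{proposition}\label{prop:exist}
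Let $\varphi_N\in\cR(\sE_N)$ converge to $\varphi$, and let $u_N$ be the finite-gap solutions. Assume that \eqref{half} holds or that all $\varphi_N$ are real. Then $u_N$ converges locally uniformly on $\R^2$ to a bounded solution $u$ of \eqref{mkdv}, and $u(t)\in\cR(\sE)$. Under \eqref{half}, equation \eqref{mkdv} defines a continuous flow on $\cK$.
\end{proposition}

\begin{proof}
If $\varphi_N$ is real, then $u_N$ is real by uniqueness. In both cases $u_N(t)\in\cK$, and $\partial_tu_N$ is bounded in $H^{-3}_\loc$. On the compact set $\cK$, convergence in distributions is equivalent to locally uniform convergence. By the Arzel\`a--Ascoli theorem, a subsequence converges in $C(\R;\cK)$. The nonlinearity passes to the limit, directly in the real case and by Lemma~\ref{lem:compact}(c) otherwise. By Proposition~\ref{prop:unique}, the whole sequence converges. Under \eqref{half}, Lemma~\ref{lem:div}(c) now gives a solution for every datum in $\cK$. The same compactness argument, applied to any convergent sequence of data, proves continuity.
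\end{proof}

\section{The Generalized Abel Map}\label{sec:abel}

Define
\begin{equation}\label{abel}
\cA_k(D)=\sum_j\frac{\epsilon_j}2\bigl(\omega_k(\mu_j)-\omega_k(a_j)\bigr)\mod\Z,\qquad\cA=(\cA_k)_{k\in J}.
\end{equation}
Let $\omega_k^N$ and $\cA^N$ be the corresponding objects for $\sE_N$.

\begin{lemma}\label{lem:dominated}
For $j,k\in J$, $\omega_k^N\to\omega_k$ uniformly on $\overline{G_j}$. If \eqref{widom} holds, then $\Omega$ is a Widom domain, the series \eqref{abel} converges uniformly, and $\cA_k-y_k$ lifts to a continuous real function on $\cD(\sE)$. In that case $\cA_k^N\cB(\varphi_N)\to\cA_k\cB(\varphi)$ whenever $\varphi_N\in\cR(\sE_N)$ converges to $\varphi$.
\end{lemma}

\begin{proof}
The function $h=\min(\omega_0,1-\omega_0)$ is positive and superharmonic in $\Omega$, and it tends to zero at $\sE$. Fix $\xi_k\in G_k$. Comparison with harmonic measure in $\C_+$, together with \eqref{length}, shows that $h$ is bounded below on the line $\Re z=\xi_k$. By the maximum principle,
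\[
\omega_k^N\le C_kh\quad\text{for }\Re z<\xi_k,\qquad 1-\omega_k^N\le C_kh\quad\text{for }\Re z>\xi_k,
\]
uniformly in $N$. So every limit point of $\omega_k^N$ is a bounded harmonic function with the boundary values of $\omega_k$. This gives the convergence, which is uniform up to the endpoints of $G_j$.

For $j\ne0$ we have $\sup_{G_j}h\le\osc_{G_j}\omega_0$. Under \eqref{widom}, the series for $\cA_k^N$ and $\cA_k$ thus have a common summable majorant. The terms with $j\neq k$ are continuous real functions of $y_j$, and the term with $j=k$ has degree one in $y_k$. The convergence statement follows from Lemma~\ref{lem:compact}(d). Finally, the Green function with pole $\xi_0$ is at most $Ch$ away from the pole, which gives the Widom condition.
\end{proof}

We use the following known result.

\begin{theorem}[\cite{SY,VY}]\label{thm:SY}
Let $\Omega$ be a regular Widom domain, and fix the point $(\mu_0,\epsilon_0)$. The map $D\mapsto(\cA_k(D)-\cA_0(D))_{k\ne0}$, as a function of the remaining points, is injective if and only if DCT holds.
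\end{theorem}

After a M\"obius transformation sending a point of $G_0$ to infinity, this is the Abel map of those papers, up to signs and a constant. Sufficiency is due to Sodin and Yuditskii. Necessity is contained in \cite[Sections 2 and 4]{VY}: if DCT fails, some character carries two Hardy spaces with different normalized reproducing kernels, and these kernels come from different divisors.

\begin{proposition}\label{prop:abel}
Assume \eqref{widom}. Then $\cA\cB:\cR(\sE)\to\T^J$ is continuous, and it is injective if and only if DCT holds. There is $\eta\in\R^J$ such that
\begin{equation}\label{linx}
\cA_k\cB\bigl(e^{i\theta}\varphi(\cdot+x)\bigr)=\cA_k\cB(\varphi)+x\eta_k-\frac\theta{2\pi}\qquad(\varphi\in\cR(\sE)).
\end{equation}
The solutions of Proposition~\ref{prop:exist} satisfy
\begin{equation}\label{lint}
\cA\cB(u(t))=\cA\cB(\varphi)+t\eta',
\end{equation}
where $\eta'$ does not depend on $\varphi$.
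\end{proposition}

\begin{proof}
For $\sE_N$, both formulas hold with vectors $\eta^N,\eta'^N$ by \eqref{finitelin}. Approximate $\varphi$ as in Lemma~\ref{lem:div}(c) or Proposition~\ref{prop:exist}, and apply Lemma~\ref{lem:dominated}. We find that $x\eta_k^N$ converges modulo one for every $x$, so $\eta_k^N$ converges. The same applies to $\eta_k'^N$. This proves \eqref{linx} and \eqref{lint}.

Assume DCT, and let $\cA\cB(\varphi)=\cA\cB(\tilde\varphi)$. The values of $s_+$ on $G_0$ fill an arc of the unit circle. By Lemma~\ref{lem:div}(a), we can choose $\theta$ so that $e^{i\theta}\varphi$ is determined by its divisor and has zeroth point $(\xi,+)$ for some $\xi\in G_0$. Choose $\tilde\theta$ so that $e^{i\tilde\theta}\tilde\varphi$ has the same zeroth point. Rotations do not change $\cA_k-\cA_0$, so the two divisors agree by Theorem~\ref{thm:SY}. Hence $e^{i\theta}\varphi=e^{i\tilde\theta}\tilde\varphi$. By \eqref{linx}, $e^{i\theta}=e^{i\tilde\theta}$, and so $\varphi=\tilde\varphi$.

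Conversely, let $\cA\cB$ be injective. Take two divisors with zeroth point $(\xi_0,+)$ and the same differences $\cA_k-\cA_0$, and take potentials $\varphi,\tilde\varphi$ with these divisors. By \eqref{linx}, $\varphi=e^{i\theta}\tilde\varphi$ for some $\theta$. Both potentials have $s_+(\xi_0)=1$, so $e^{i\theta}=1$. Theorem~\ref{thm:SY} now gives DCT.
\end{proof}

\begin{remark}\label{rem:zhang}
The summability condition in \cite{Zhang} is $\sum_j\sup_{G_j}v<\infty$, where $v$ is the Green potential of $(1+\xi^2)^{-1/2}d\xi$ on the gaps. It implies \eqref{widom}. Indeed, take $\xi<\xi_0$ in $G_0$. For large $C$, the function $|\arg(z-\xi)|+Cv$ is superharmonic in $\Omega\cap\{\Re z>\xi_0\}$ and bounded below on the line $\Re z=\xi_0$. So $1-\omega_0\lesssim v$ on the gaps to the right of $G_0$. The other side is symmetric.
\end{remark}

For the converse we need a way to move one point of the divisor that commutes with the flows. The following is a Dirac version of the deformations of Gesztesy, Simon and Teschl \cite{GST}.

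\begin{lemma}\label{lem:darboux}
For $\lambda,\lambda'\in G_j$ there is a map $\cT_{\lambda,\lambda'}:\cK_j\to\cK_j$ with the following properties.
\begin{enumerate}
\item[(a)] It preserves $\cR(\sE)$ and each $\cR(\sE_N)$, is jointly continuous in $(\varphi,\lambda,\lambda')$, and is the identity if $\lambda=\lambda'$.
\item[(b)] If the $j$th point of $\cB(\varphi)$ is $(\lambda,+)$, the map replaces it by $(\lambda',+)$ and leaves the other points unchanged.
\item[(c)] On $\cR(\sE_N)$ it adds $\frac12(\omega_k^N(\lambda')-\omega_k^N(\lambda))$ to $\cA_k^N\cB$.
\item[(d)] It commutes with translations and rotations, and with the mKdV flow if \eqref{half} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
The vectors $\psi_+(x,\lambda)$ and $\psi_-(x,\lambda')$ are never parallel. For $\lambda=\lambda'$ this is the gap criterion. Otherwise, after a translation and a rotation, $R$ would have two zeros in $G_j$. Let $\Sigma(x)$ be the matrix with these eigenvectors and with eigenvalues $\lambda$ and $\lambda'$, respectively. It is bounded, by compactness of $\cK_j$ and Lemma~\ref{lem:compact}(d). The eigenvectors have unimodular slopes, so $\Sigma_{21}=\overline{\Sigma_{12}}$. Put
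\[
\cT_{\lambda,\lambda'}\varphi=\varphi-2\Sigma_{12}.
\]
Write $U=-iz\sigma_3+U_0$ with $\sigma_3=\diag(1,-1)$. Then $\Sigma_x=[U_0-i\sigma_3\Sigma,\Sigma]$. It follows that $z-\Sigma$ maps solutions of $\psi_x=U\psi$ to solutions of the equation with $U_0$ replaced by $U_0+i[\Sigma,\sigma_3]$, which is the equation for the new potential. The new Weyl solutions are
\[
\tilde\psi_+=\frac{z-\Sigma}{z-\lambda}\,\psi_+,\qquad\tilde\psi_-=\frac{z-\Sigma}{z-\lambda'}\,\psi_- .
\]
They are holomorphic at $\lambda$ and $\lambda'$, and their Wronskian equals the old one. For real $z$, the matrix $z-\Sigma$ commutes with $(\psi_1,\psi_2)\mapsto(\bar\psi_2,\bar\psi_1)$. So \eqref{refl} and the gap criterion are preserved. Together with Lemma~\ref{lem:compact}, this proves (a). Commutation with translations and rotations is clear from the construction.

In the situation of (b), $\psi_+(0,\lambda)$ is parallel to $(1,1)^\top$, so $\ell\circ\Sigma(0)=\lambda'\ell$. At $x=0$ this gives $\ell(\tilde\psi_+)=\frac{z-\lambda'}{z-\lambda}\ell(\psi_+)$ and $\ell(\tilde\psi_-)=\ell(\psi_-)$. Now (b) follows from \eqref{R}.

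Every $\varphi$ has a rotation to which (b) applies, and rotations act as translations in the coordinates $\cA^N$. This proves (c). By (c) and \eqref{finitelin}, the map commutes with the mKdV flow on $\cR(\sE_N)$. Under \eqref{half}, this passes to $\cR(\sE)$ by Lemma~\ref{lem:div}(c) and continuity.
\end{proof}

\section{Proof of Main Theorems}\label{sec:proofs}

We begin with a topological observation.

\begin{lemma}\label{lem:onto}
Let $X$ be a compact abelian group. Let $\chi_k:X\to\T$, $k\in J$, be characters that are independent over $\Z$, and let $f_k:X\to\R$ be continuous. Then $(\chi_k+f_k)_{k\in J}:X\to\T^J$ is onto.
\end{lemma}

\begin{proof}
By compactness it suffices to consider finitely many coordinates $k=1,\dots,n$. Since $\R^n$ is divisible, the assignment $\chi_k\mapsto e_k$ extends to a homomorphism from the dual group of $X$ to $\R^n$. By duality, there is a continuous homomorphism $\iota:\R^n\to X$ with $\chi_k(\iota(v))=v_k$ modulo one. The map $v\mapsto v+f(\iota(v))$ is a bounded perturbation of the identity. By Brouwer's theorem, it is onto $\R^n$.
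\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:abel}, the map $\cA\cB$ is continuous and injective on the compact set $\cR(\sE)$. It is onto by Lemmas~\ref{lem:div}(b), \ref{lem:dominated} and \ref{lem:onto}. So it is a homeomorphism, and $\cB$ is injective.

Every portion of a regular Widom set has positive Lebesgue measure, since harmonic measure is absolutely continuous. Hence $\sigma(\Lambda_\varphi)=\sE$, and $\sE=-\sE$ if $\varphi$ is real. In both cases of the theorem, Lemma~\ref{lem:div}(c) and Proposition~\ref{prop:exist} therefore give a global bounded solution $u$. It is unique by Proposition~\ref{prop:unique}. Define $\mathcal M(\vartheta)$ as the value at $x=0$ of the potential $(\cA\cB)^{-1}(\vartheta)$, and let $\zeta=\cA\cB(\varphi)$. The formula for $u$ follows from \eqref{linx} and \eqref{lint}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
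Existence and uniqueness in (a) follow from Lemma~\ref{lem:div}(c) and Propositions~\ref{prop:unique} and~\ref{prop:exist}.

We prove the two converse statements together. Let $\mathbb G$ be the group generated by translations and rotations, and in case (a) also by the mKdV flow. It acts continuously on $\cK$. Let $X\subset\cR(\sE)$ be the closure of the orbit of $\varphi$. By almost periodicity, $X$ is a compact connected abelian group with neutral element $\varphi$, on which $\mathbb G$ acts by translations with dense orbits. In case (a) we use here that the flow is continuous, so that each element of the uniform hull of the functions $e^{i\theta}u$ is determined by its restriction to $t=0$. The Haar measure $\nu$ is the only $\mathbb G$-invariant probability measure on $X$.

\emph{Step 1: $X=\cR(\sE)$.} Every continuous map from a compact connected abelian group to $\T$ is homotopic to a unique character \cite{Sch}. So on $X$ we have
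\[
y_k=\chi_k+f_k,
\]
with $\chi_k$ a character and $f_k$ real and continuous. Along the orbit of $\varphi$,
\[
\chi_k=\eta_kx+\eta_k't+n_k\frac\theta{2\pi},
\]
where the term in $t$ is absent in case (b). The integer $n_k$ is the winding number of $y_k$ under a full rotation. On $\cR(\sE_N)$ this winding number is $-1$ by \eqref{finitelin}, so $n_k=-1$ by approximation. A relation $\sum l_k\chi_k=0$ thus forces $\sum l_k=0$, and then all $l_k$ vanish by the independence hypothesis. By Lemma~\ref{lem:onto}, $\cB(X)=\cD(\sE)$. By Lemma~\ref{lem:div}(a), $X$ contains a rotation of every element of $\cR(\sE)$. Since $X$ is invariant under rotations, $X=\cR(\sE)$.

\emph{Step 2: condition \eqref{widom}.} Let $\nu_N$ be the measure on $\cR(\sE_N)$ that corresponds to Haar measure under $\cA^N\cB$. It is invariant under $\mathbb G$ and under the maps of Lemma~\ref{lem:darboux}. Every weak limit point of $\nu_N$ is an invariant probability measure on $\cR(\sE)=X$. Hence $\nu_N\to\nu$.

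Fix $j\ne0$ and $\lambda\in G_j$. Let $\Delta(\phi,\lambda')$ be the continuous real lift of $y_0(\cT_{\lambda,\lambda'}\phi)-y_0(\phi)$ on $\cK_j\times G_j$ that vanishes at $\lambda'=\lambda$. On $\cR(\sE_N)$, let $f^N$ be a continuous real lift of $y_0-\cA_0^N\cB$. By Lemma~\ref{lem:darboux}(c),
\[
\Delta(\phi,\lambda')=\tfrac12\bigl(\omega_0^N(\lambda')-\omega_0^N(\lambda)\bigr)+f^N(\cT_{\lambda,\lambda'}\phi)-f^N(\phi).
\]
Integrate against $\nu_N$, so that the last two terms cancel, and let $N\to\infty$. By Lemma~\ref{lem:dominated},
\begin{equation}\label{mean}
\int_X\Delta(\phi,\lambda')\,d\nu(\phi)=\tfrac12\bigl(\omega_0(\lambda')-\omega_0(\lambda)\bigr).
\end{equation}
On $X$, the continuous map $\cT_{\lambda,\lambda'}$ commutes with a dense group of translations, so it is itself a translation. Thus $\chi_0\circ\cT_{\lambda,\lambda'}-\chi_0$ is constant, and
\[
\Delta(\phi,\lambda')=c(\lambda')+f_0(\cT_{\lambda,\lambda'}\phi)-f_0(\phi)
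\]
with $c(\lambda')$ independent of $\phi$. Integrating against $\nu$ identifies $c(\lambda')$ with the right-hand side of \eqref{mean}.

Now suppose that the $j$th point of $\cB(\phi)$ is $(\lambda,+)$. By Lemma~\ref{lem:darboux}(b), $y_0$ does not change as $\lambda'$ varies. So $\Delta(\phi,\lambda')=0$, that is,
\begin{equation}\label{increment}
f_0(\phi)-f_0(\cT_{\lambda,\lambda'}\phi)=\tfrac12\bigl(\omega_0(\lambda')-\omega_0(\lambda)\bigr).
\end{equation}
Take a finite set $J'\subset J\setminus\{0\}$ and points $\lambda_j,\lambda_j'\in G_j$ for $j\in J'$. Start from a potential whose divisor contains all the points $(\lambda_j,+)$, and move them one at a time. The identities \eqref{increment} telescope, and give
\[
\sum_{j\in J'}\bigl(\omega_0(\lambda_j')-\omega_0(\lambda_j)\bigr)\le4\max_X|f_0| .
\]
Since $J'$ and the points are arbitrary, \eqref{widom} follows.

\emph{Step 3: DCT.} The Abel map is now defined. The function $\cA_k\cB-\chi_k$ has a bounded continuous real lift on $X$. By \eqref{linx} and \eqref{lint}, this lift is affine along the orbit of $\varphi$. It is therefore constant. So it suffices to show that the $\chi_k$ separate the points of $X$; then $\cA\cB$ is injective, and DCT holds by Proposition~\ref{prop:abel}.

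By Lemma~\ref{lem:div}(b), $\cB:X\to\T^J$ is a surjection of compact metric spaces with contractible fibers. By the Vietoris--Begle theorem \cite[Chapter 6, Section 9]{Spa}, it induces an isomorphism of the first integral \v Cech cohomology groups. These are the groups of homotopy classes of maps to $\T$, and for $\T^J$ the group is generated by the coordinates $y_k$. Every character of $X$ is thus homotopic to an integer combination of the $\chi_k$, and hence equal to it. Characters separate points, so the $\chi_k$ do as well.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
In case (i), a M\"obius transformation with pole in $G_0$ maps $\sE\cup\{\infty\}$ to a compact homogeneous set. So $\Omega$ is a regular Widom domain with DCT \cite{JM,SY}, and \eqref{widom} holds by Lemma~\ref{lem:homog}. In case (ii), $\sE$ is thick by Theorem~\ref{thm:converse}(b). In both cases Theorem~\ref{thm:main} applies.
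\end{proof}

\appendix

\section{Finite-Gap Flows}\label{app:finite}

The following facts are classical; see \cite[Chapter 3]{GH} and \cite{FLLZ}. The maps $\cB:\cR(\sE_N)\to\cD(\sE_N)$ and $\cA^N:\cD(\sE_N)\to\T^{J_N}$ are homeomorphisms. Each $\varphi\in\cR(\sE_N)$ generates a global smooth solution $u$ with bounded derivatives, which stays in $\cR(\sE_N)$. There are vectors $\eta^N,\eta'^N$, depending only on $\sE_N$, such that
\begin{equation}\label{finitelin}
\cA_k^N\cB\bigl(e^{i\theta}u(\cdot+x,t)\bigr)=\cA_k^N\cB(\varphi)+x\eta_k^N+t\eta_k'^N-\frac\theta{2\pi}.
\end{equation}

We check \eqref{finitelin} in our normalization. The three flows and $\cA^N$ are smooth in the angles $y_j$, so we may assume that $\mu_j\in G_j$ for all $j\in J_N$. For $\tau=\theta,x,t$, the Weyl solutions evolve by $\psi_\tau=H\psi$, where $H=\frac i2\sigma_3$, $U$, $V$, respectively. Let $v(z)=\ell\bigl(H(1,1)^\top\bigr)$. By \eqref{R}, $(\partial_\tau R)(\mu_j)=-i\epsilon_jv(\mu_j)$. Writing $\omega'=2\partial_z\omega_k^N$, we obtain
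\[
\partial_\tau\cA_k^N=\frac i2\sum_j\frac{\omega'(\mu_j)v(\mu_j)}{R'(\mu_j)} .
\]
The function $\omega'v/R$ is rational, with poles only at the $\mu_j$. So the sum equals the coefficient of $z^{-1}$ in its expansion at infinity. By the AKNS recursion, $v$ is the polynomial part of $pR$, where $p=1$, $-2z$, $-8z^3$, respectively. Thus $v/R=p+O(1/z)$. Since $\omega'=i/(\pi z)+O(z^{-2})$ in $\C_+$, that coefficient is the same as for $\omega'p$. It does not depend on the divisor, and for $p=1$ we get $\partial_\theta\cA_k^N=-1/2\pi$.

\section{Homogeneous Sets}

The next estimate is of the type proved by Jones and Marshall \cite{JM}. A related bound is \cite[Theorem 2]{Zhang}.

\begin{lemma}\label{lem:homog}
If $\sE$ is homogeneous with constant $\delta$, then $\sum_{j\ne0}\osc_{G_j}\omega_0\le C_\delta\Gamma/\gamma_0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:dominated}, it suffices to prove the bound for $\sE_N$. For $j\ne0$ let $c_j\in G_j$ be the critical point of $\omega_0^N$, and let $c_0$ be the midpoint of $G_0$. Then
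\[
2\partial_z\omega_0^N=\frac{i}{\pi}\,\frac{f(z)}{z-c_0},\qquad f(z)=\prod_{j\in J_N}\frac{z-c_j}{\sqrt{(z-a_j)(z-b_j)}}=\exp\int\frac{\kappa(\xi)\,d\xi}{\xi-z},
\]
with $\kappa$ as in \eqref{exp} for the points $c_j$. So it is enough to show that $\int_{\R\setminus\sE_N}|f|\le C_\delta\Gamma$.

The function $f$ is positive on $\sE_N$. Also, $\Re(f+1/f)\geq0$ in $\C_+$, and $f+1/f-2=O(z^{-2})$ at infinity. Evaluate the Herglotz representation of $\Re(f+1/f)$ at $iy$, and let $y\to\infty$. This gives $\int_{\sE_N}(f+1/f-2)\le2\Gamma$, and therefore
\begin{equation}\label{level}
\int_{\sE_N\cap\{f>4\}}f\le4\Gamma .
\end{equation}

Let $\lambda\in\R\setminus\sE_N$, $d=\operatorname{dist}(\lambda,\sE_N)$ and $I=(\lambda-2d,\lambda+2d)$. Then $|I\cap\sE_N|\ge\delta d$. In the principal value integral for $\log|f|$, split $\kappa$ into its parts inside and outside the doubled interval $2I$. The outer part varies by at most an absolute constant on $I$. The inner part has $L^2$ norm $O(d^{1/2})$. Its value at $\lambda$ is bounded above by an absolute constant, because the interval $(\lambda-d,\lambda+d)\subset G_j$ contributes $\min\{0,\log(|\lambda-c_j|/d)\}$. By Chebyshev's inequality, $f\ge|f(\lambda)|/C_\delta$ on a subset of $I\cap\sE_N$ of measure at least $\delta d/2$.

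Consequently, if $|f(\lambda)|>C_\delta s$, the Hardy--Littlewood maximal function of the indicator of $\sE_N\cap\{f>s\}$ is at least $\delta/8$ at $\lambda$. By the weak type inequality,
\[
\bigl|\{\lambda\notin\sE_N:|f(\lambda)|>C_\delta s\}\bigr|\le C_\delta'\,\bigl|\sE_N\cap\{f>s\}\bigr| .
\]
Integrating over $s>4$ and using \eqref{level} completes the proof.
\end{proof}

\end{document}
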